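\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks,linkcolor=purple,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
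\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bU}{\overline{\cU}}
\newcommand{\hU}{\widehat{\cU}}
\newcommand{\hC}{\widehat{\cC}}
\newcommand{\hL}{\widehat{\cL}}
\newcommand{\hR}{\widehat{\cR}}
\newcommand{\K}{\widehat{\mathcal{K}}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Ex}{\mathrm{ex}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\An}{\mathrm{An}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Pro}{Pro}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\map}{map}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator*{\colim}{colim}

\title{Unbounded Weight Structures: Completion as a Closure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the theorems of Nikolaus and P\"utzst\"uck on the completion of weight structures and on the reconstruction of a stable category from its weight heart. The completion is obtained as a closure with respect to a metric on Ind-objects, which is defined by a factorization condition. A single argument covers weak weight structures and weak $t$-structures of arbitrary defect.
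\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A bounded below complex of projective modules is the colimit of its brutal truncations, and the error made by truncating becomes more and more connective. The skeleta of a connective CW spectrum behave in the same way. Weight structures, due to Bondarko \cite{Bon} and Pauksztello \cite{Pau}, axiomatize such truncations, and Sosnilo \cite{Sos} showed that a stable $\infty$-category with a bounded weight structure is determined by its heart. Nikolaus and P\"utzst\"uck \cite{NP} extended this to unbounded weight structures by means of a theory of completions. Their theory suggests a question:
\begin{quote}
\emph{Can one complete a weight structure as one completes a metric space, by embedding it into something evidently complete and taking the closure?}
\end{quote}
We show that one can, and that this shortens the proofs of their two main theorems considerably.

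A weight structure on $\cC$ is \emph{left complete} if $\bigcap_n\cC_{\geq n}=0$, every sequence whose successive cofibers become arbitrarily connective has a colimit, and $\cC_{\geq0}$ is closed under these colimits. Write $\cC^{w\heartsuit}=\cC_{\geq0}\cap\cC_{w\leq0}$ for the heart.

\begin{introtheorem}[Nikolaus--P\"utzst\"uck; Theorems \ref{thm:completion} and \ref{thm:heart}]\label{thm:A}
For every weight structure on a stable category $\cC$ the following hold.
\begin{enumerate}
\item There is a universal weight exact functor $\eta\colon\cC\to\cC^\uparrow$ to a category with a left complete weight structure. It is an equivalence exactly when $\cC$ is left complete.
\item On hearts, $\eta$ is an idempotent completion. On weight bounded above objects, it is fully faithful with dense image.
\item If $\cC$ is left complete, then $\cC_{\geq0}$ is idempotent complete and is the free cocompletion $\cP^{\Delta^\op}(\cC^{w\heartsuit})$ of the heart under geometric realizations.
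\end{enumerate}
\end{introtheorem}

We prove the completion theorem in the generality of \cite[Theorems 4.9 and 7.13]{NP}: for weak weight structures and weak $t$-structures of any defect, with the universal property for all the amplitudes considered there. For an additive category $\cA$, one can then form the left weight completion of the stable envelope of $\cA$, followed by a right $t$-completion. The result is denoted $\K(\cA)$.

\begin{introtheorem}[Nikolaus--P\"utzst\"uck; Theorem \ref{thm:reconstruction}]\label{thm:B}
Let $\cC$ be stable and let $\cC_{\geq0}\subseteq\cC$ be closed under finite colimits and extensions. There is an equivalence $\cC\simeq\K(\cC^{w\heartsuit})$ identifying the connective objects if and only if $\cC_{\geq0}$ defines both a right complete weak $t$-structure on $\cC$ and a left complete weight structure on $\cC_{>-\infty}$.
\end{introtheorem}

\subsection*{The Method}

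Let $\cU=\cC_{w<\infty}$. Call an Ind-object $X$ of $\cU$ \emph{$n$-small} if every map from an object of $\cU$ to $X$ factors through an object of $\cU\cap\cC_{\geq n}$. Smallness passes to filtered colimits, so $\Ind(\cU)$ is complete for trivial reasons. The main observation, Proposition \ref{prop:ind}, is that an object of $\cC$ is $n$-connective exactly when the Ind-object it represents is $n$-small. The completion is then the closure of $\cU$ in $\Ind(\cU)$. It is complete because an approximation of an approximation is an approximation.

This removes several steps from the proof in \cite{NP}. We need no weight structure on $\Ind(\cU)$, and hence no small object argument \cite[Proposition 4.26]{NP}. We do not lift maps between colimits to maps of sequences, and there is no diagonal argument \cite[Lemma 4.24]{NP}. The cofinality argument of \cite[Lemma 3.18]{NP} is replaced by the universal property of $\Ind$, and the Bousfield--Kan formula \cite[Lemma 2.30]{NP} by a swindle. Finally, no second pass is needed for $t$-structures \cite[Section 7]{NP}, since their axioms are those of weight structures with $\Omega$ in place of $\Sigma$.

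\subsection*{Earlier Work}

The theorems and the notions of weak structure and completeness are due to Nikolaus and P\"utzst\"uck. We also take from \cite{NP} the idea of realizing the completion inside $\Ind(\cU)$, the use of Kan extensions and weight complexes, Lemma \ref{lem:limits}, and the Dold--Kan argument for Theorem \ref{thm:A}(3). No result of \cite{NP} is assumed.

Metrics on triangulated categories are due to Neeman \cite{NeeB}; see also Krause's completion \cite{Kra}. Lemma \ref{lem:closure} is modelled on Neeman's treatment of the closure $\mathcal T^-_c$ of the compact objects \cite{NeeA}, which Manali Rahul \cite{MR} extends to more general metrics. Canonaco, Neeman and Stellari \cite{CNS} form metric completions inside Ind-categories in order to study enhancements, and \cite{NeeB} mentions $\infty$-categorical work of Cisinski and his students, which we have not seen. The factorization condition is familiar from Lenzing's description of closures under filtered colimits \cite{Len}. The swindle is a variant of one in \cite{BS}, also used in \cite[Lemma 2.32]{NP}. Our contribution is to combine these ideas into one short proof that needs neither saturation nor finite defect.

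\subsection*{Outline of the Sections}

Section \ref{sec:metric} studies closures in stable categories with a metric and contains all the work on completions. Section \ref{sec:completion} applies it to weak weight and weak $t$-structures. Section \ref{sec:heart} finishes the proof of Theorem \ref{thm:A}, and Section \ref{sec:reconstruction} proves Theorem \ref{thm:B}.

\subsection*{Notational Conventions}

\begin{itemize}
\item Categories are $\infty$-categories, subcategories are full and replete, and indexing is homological. A subcategory is \emph{dense} if every object is a retract of one of its objects.
\item We write $\map$ for mapping anima, $\hom$ for mapping spectra, $[X,Y]=\pi_0\map(X,Y)$, and $Y/X$ for the cofiber of a given map $X\to Y$. The orthogonals $\cS^\perp$ and ${}^\perp\cS$ refer to $[-,-]$.
\item We choose the universe so that the categories to which we apply $\Ind$ or $\Pro$ are small. The completion consists of colimits of sequences, so it does not depend on this choice.
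\item For $\cU$ stable, $\Ind(\cU)\simeq\Fun^\Ex(\cU^\op,\Sp)$ is stable and compactly generated by $\cU$. An exact functor from $\cU$ to a cocomplete stable category has a left Kan extension to $\Ind(\cU)$, and this extension preserves colimits \cite[Sections 5.3.5 and 5.3.6]{HTT}.
\end{itemize}

\section{Metrics and closures}\label{sec:metric}

In this section we prove analogues of three facts about metric spaces: closed subspaces of complete spaces are complete, every space embeds into a complete one, and uniformly continuous maps extend to the closure. Throughout, $\sigma$ is a fixed one of the two functors $\Sigma$ and $\Omega$.

\begin{definition}
A \emph{metric} on a stable category $\cE$ is a subcategory $\cE_0$ that contains $0$ and is closed under $\sigma$, extensions and retracts. Put $\cE_n=\sigma^n\cE_0$ and $\cE_\infty=\bigcap_n\cE_n$.
\begin{enumerate}
\item A family of objects $(Z_k)_{k\in\N}$ is \emph{null} if, for each $n$, almost all $Z_k$ lie in $\cE_n$.
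\item A sequence $X_\bullet\colon\N\to\cE$ is \emph{Cauchy} if $(X_{k+1}/X_k)_k$ is null. A cone $X_\bullet\to X$ \emph{converges} if $(X/X_k)_k$ is null.
\item $\cE$ is \emph{precomplete} if every Cauchy sequence has a colimit and $\cE_0$ is closed under these colimits. It is \emph{complete} if moreover $\cE_\infty=0$.
\end{enumerate}
For $a\in\Z$, let $\Fun_a(\cE,\cD)$ be the category of exact functors sending $\cE_0$ into $\cD_a$.
\end{definition}

For either choice of $\sigma$ we have $\Sigma^{\pm1}\cE_{n+1}\subseteq\cE_n$. Hence:
\begin{equation}\label{eq:two}
\text{if two terms of a cofiber sequence lie in $\cE_{n+1}$, then the third lies in $\cE_n$.}
\end{equation}
In particular, the sequence underlying a convergent cone is Cauchy. Functors in $\Fun_a$ preserve Cauchy sequences and convergent cones.

\begin{lemma}\label{lem:limits}
If $\cE$ is precomplete, the colimit cone of a Cauchy sequence converges. If $\cE$ is complete, every convergent cone is a colimit cone.
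\end{lemma}
\begin{proof}
Let $X_\bullet$ be Cauchy with colimit $X'$, and fix $n$. For large $k$, the Cauchy sequence $(X_j/X_k)_{j\geq k}$ lies in $\cE_n$, and hence so does its colimit $X'/X_k$. Now let $X_\bullet\to X$ be any convergent cone. For every $k$, the object $X/X'$ is the cofiber of $X'/X_k\to X/X_k$, so it lies in $\cE_\infty$ by \eqref{eq:two}.
\end{proof}

\begin{definition}
A stable subcategory $\cU\subseteq\cE$ is \emph{discrete} if for each $u\in\cU$ there is an $m$ with $[u,\cE_m]=0$. Its \emph{closure} is
\[
\bU=\{X\in\cE\mid\text{for each $n$ there is a map $u\to X$ with $u\in\cU$ and $X/u\in\cE_n$}\}.
\]
Stable subcategories carry the induced metric; for instance $\cU_n=\cU\cap\cE_n$.
\end{definition}

\begin{lemma}\label{lem:closure}
Let $\cU\subseteq\cE$ be discrete.
\begin{enumerate}
\item $\bU$ is a stable subcategory of $\cE$.
\item Every $X\in\bU$ admits a convergent cone $u_\bullet\to X$ with all $u_k\in\cU$. If $X\in\cE_0$, we may take all $u_k\in\cU_0$.
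\item If $\cE$ is complete, then $\bU$ is closed under colimits of Cauchy sequences, and so is complete.
\item If $\cE$ is complete, then $\bU\cap\cE_0$ is closed under retracts in $\cE$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Clearly $\bU$ is closed under shifts. Let $X\to Y$ be a map in $\bU$ and fix $n$. Choose $u\to X$ with $X/u\in\cE_{n+1}$, then $m>n$ with $[u,\cE_m]=0$, and then $v\to Y$ with $Y/v\in\cE_m$. The composite $u\to Y$ lifts to $v$. The induced map $v/u\to Y/X$ has cofiber $(Y/v)/(X/u)\in\cE_n$.

(2) Given $u_{k-1}\to X$, choose $m\geq k$ with $[u_{k-1},\cE_m]=0$ and a map $u_k\to X$ with cofiber in $\cE_m$. Then $u_{k-1}\to X$ lifts to $u_k$. If $X\in\cE_0$, then $u_k\in\cE_0$ as soon as $X/u_k\in\cE_1$.

(3) Let $X$ be the colimit of a Cauchy sequence $X_\bullet$ in $\bU$, and fix $n$. By Lemma \ref{lem:limits} we have $X/X_k\in\cE_n$ for some $k$. Choose $u\to X_k$ with $X_k/u\in\cE_n$. Then $X/u$ is an extension of these two cofibers.

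(4) Suppose that $X\in\cE_0$ and $X\oplus Y\in\bU$. The endomorphism $0\oplus\mathrm{id}$ of $X\oplus Y$ has cofiber $X\oplus\Sigma X$ and fiber $X\oplus\Omega X$, so $X\oplus\sigma X\in\bU$. The partial sums of
\[
T=\bigoplus_{k\geq0}\sigma^{2k}(X\oplus\sigma X)
\]
form a Cauchy sequence, so $T$ exists and lies in $\bU$ by (3). Since $T\simeq X\oplus\sigma T$, we get $X\simeq T/\sigma T\in\bU$.
\end{proof}

For the rest of this section, \emph{let $\cU\subseteq\cE$ be discrete with $\bU=\cE$}.

\begin{construction}\label{con:ind}
Put $\cI=\Ind(\cU)$, and let $y\colon\cE\to\cI$ be the exact functor $X\mapsto\hom_\cE(-,X)|_\cU$. We regard $\cU$ as a subcategory of $\cI$ via $y$. By the Yoneda lemma,
\begin{equation}\label{eq:yoneda}
\hom_\cE(u,X)\simeq\hom_\cI(u,yX)\qquad\text{for }u\in\cU,\ X\in\cE.
\end{equation}
Define
\[
\cI_n=\{X\in\cI\mid\text{every map $u\to X$ with $u\in\cU$ factors through an object of $\cU_n$}\}.
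\]
\end{construction}

\begin{proposition}\label{prop:ind}~
\begin{enumerate}
\item $\cI_0$ is a complete metric on $\cI$, with $\cI_n=\sigma^n\cI_0$.
\item If $u\in\cU$ and $[u,\cE_n]=0$, then $[u,\cI_n]=0$. In particular, $\cU$ is discrete in $\cI$.
\item An object $X\in\cE$ lies in $\cE_n$ if and only if $yX\in\cI_n$. In particular, $\cU\cap\cI_n=\cU_n$.
\end{enumerate}
\end{proposition}
\begin{proof}
Part (2) is immediate from the definition. It gives $\cI_\infty=0$, since $\cU$ generates $\cI$. It is also clear that $\sigma\cI_n=\cI_{n+1}\subseteq\cI_n$ and that $\cI_0$ is closed under retracts. As the objects of $\cU$ are compact, $\cI_0$ is closed under filtered colimits.

For (1) it remains to treat extensions. Let $X\to Y\to Z$ be a cofiber sequence with $X,Z\in\cI_0$, and let $u\to Y$ be a map with $u\in\cU$. Factor $u\to Z$ through some $v\in\cU_0$ and put $w=\fib(u\to v)$. Factor the induced map $w\to X$ through some $v'\in\cU_0$. Then $u\to Y$ factors through the pushout $u\amalg_w v'$. This is an extension of $v'$ and $v$, so it lies in $\cU_0$.

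For (3), let $X\in\cE_n$ and let $u\to X$ be given. Choose $m>n$ with $[u,\cE_m]=0$ and a map $v\to X$ with $v\in\cU$ and $X/v\in\cE_m$. Then $u\to X$ lifts to $v$, which is an extension of $\Omega(X/v)$ and $X$ and so lies in $\cU_n$. Thus $yX\in\cI_n$ by \eqref{eq:yoneda}. Conversely, let $yX\in\cI_n$. Choose $u\to X$ with $X/u\in\cE_n$, and factor this map through some $v\in\cU_n$. Then $X$ is a retract of $v\amalg_uX$, which is an extension of $v$ and $X/u$.
\end{proof}

Let $\hU$ be the closure of $\cU$ in $\cI$. It depends only on the pair $(\cU,\cU_0)$, and it is stable and complete by Lemma \ref{lem:closure}. By Proposition \ref{prop:ind}(3), the functor $y$ takes values in $\hU$ and preserves convergent cones. Lemma \ref{lem:limits} therefore gives
\begin{equation}\label{eq:colim}
yX\simeq\colim_ku_k\qquad\text{for every convergent cone $u_\bullet\to X$ in $\cE$ with $u_k\in\cU$.}
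\end{equation}

\begin{proposition}\label{prop:recognition}
If $\cE$ is precomplete, then $y\colon\cE\to\hU$ has a fully faithful left adjoint and induces an equivalence $\cE/\cE_\infty\simeq\hU$. Moreover, $y$ is an equivalence if and only if $\cE$ is complete.
\end{proposition}
\begin{proof}
By Lemmas \ref{lem:closure}(2) and \ref{lem:limits}, any $Z\in\hU$ is the colimit in $\cI$ of a Cauchy sequence $u_\bullet$ in $\cU$. Let $X$ be the colimit of $u_\bullet$ in $\cE$. Its colimit cone converges, so $Z\simeq yX$ by \eqref{eq:colim}. For every $Y\in\cE$, the functor $y$ induces an equivalence
\[
\hom_\cE(X,Y)\simeq\lim_k\hom_\cE(u_k,Y)\simeq\lim_k\hom_\cI(u_k,yY)\simeq\hom_\cI(Z,yY).
\]
So $y$ has a left adjoint with invertible unit, and is therefore the Verdier projection associated with its kernel. By Proposition \ref{prop:ind}, this kernel is $y^{-1}(\cI_\infty)=\cE_\infty$. In particular, $y$ is an equivalence if $\cE$ is complete. The converse holds because $y$ preserves and reflects the metric.
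\end{proof}

\begin{proposition}\label{prop:extension}
Let $\cD$ be a stable category with a complete metric, and let $a\in\Z$. Then restriction $\Fun_a(\cE,\cD)\to\Fun_a(\cU,\cD)$ is an equivalence, with inverse given by left Kan extension.
\end{proposition}
\begin{proof}
The category $\Pro(\cD)=\Ind(\cD^\op)^\op$ is stable and cocomplete, and the embedding $\cD\subseteq\Pro(\cD)$ preserves all colimits that exist in $\cD$. Given $f\in\Fun_a(\cU,\cD)$, let $f_!\colon\cI\to\Pro(\cD)$ be its colimit preserving extension, and put $F=f_!\circ y$. This functor is exact. It is a left Kan extension of $f$, because $\cU_{/X}\simeq\cU_{/yX}$ by \eqref{eq:yoneda}.

For $X\in\cE$, choose a convergent cone $u_\bullet\to X$ as in Lemma \ref{lem:closure}(2). Then $FX\simeq\colim_kf(u_k)$ by \eqref{eq:colim}. The sequence $f(u_\bullet)$ is Cauchy, so $FX\in\cD$. If $X\in\cE_0$, we take $u_k\in\cU_0$ and find $FX\in\cD_a$. Thus $f$ has a left Kan extension in $\Fun_a(\cE,\cD)$.

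If $f$ is the restriction of some $g\in\Fun_a(\cE,\cD)$, the counit $FX\to gX$ is the map $\colim_kg(u_k)\to gX$. It is an equivalence by Lemma \ref{lem:limits}. So every such $g$ is left Kan extended from $\cU$.
\end{proof}

\section{Completion of weak weight and weak \texorpdfstring{$t$}{t}-structures}\label{sec:completion}

We first state the completion theorem for both kinds of structure at once, and then deduce it from Section \ref{sec:metric}.

\subsection{Weak structures and their completions}

\begin{definition}
Let $\ell\in\N\cup\{\infty\}$. A \emph{$\sigma$-structure of defect $\ell$} on a stable category $\cC$ consists of a metric $\cR$ and a subcategory $\cL$ closed under $\sigma^{-1}$, extensions and retracts, subject to two conditions. With $\cR_n=\sigma^n\cR$, $\cL_n=\sigma^n\cL$ and $\cU=\bigcup_n\cL_n$, they read:
\begin{enumerate}
\item $[\cL_0,\cR_1]=0$.
\item Every $X\in\cC$ admits a map $X'\to X$ with $X'\in\cL_{\ell-1}$ and $X/X'\in\cR$. For $\ell=\infty$, read $\cU$ in place of $\cL_{\ell-1}$.
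\end{enumerate}
The structure is \emph{complete} if the metric $\cR$ is.
\end{definition}

These are exactly the notions of \cite[Definitions 3.1, 4.1, 7.1 and 7.9]{NP}, under the following dictionary. Weight structures and $t$-structures are the case $\ell=0$.
\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c|c|c|c|c}
$\sigma$ & $\sigma$-structure & $\cL_n$ & $\cR_n$ & $\cU$ & complete\\\hline
$\Sigma$ & weak weight structure & $\cC_{w\leq n}$ & $\cC_{\geq n}$ & $\cC_{w<\infty}$ & left complete\\
$\Omega$ & weak $t$-structure & $\cC_{\geq-n}$ & $\cC_{t\leq-n}$ & $\cC_{>-\infty}$ & right complete
\end{tabular}
\end{center}

The subcategory $\cU$ is stable. It is discrete by (1), and its closure is $\cC$ by (2) and shifting. So Construction \ref{con:ind} applies with $\cE=\cC$. We put
\[
\hC=\hU,\qquad\hR=\hC\cap\cI_0,\qquad\hL=\{\text{retracts in $\hC$ of objects of $\cL$}\},
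\]
and write $\eta\colon\cC\to\hC$ for the functor $y$. The triple $(\hC,\hL,\hR)$ depends only on $(\cU,\cL,\cU\cap\cR)$. For $\sigma=\Sigma$ we also denote $\hC$ by $\cC^\uparrow$.

\begin{theorem}\label{thm:completion}
Let $(\cL,\cR)$ be a $\sigma$-structure of defect $\ell$ on $\cC$.
\begin{enumerate}
\item $(\hL,\hR)$ is a complete $\sigma$-structure of defect $\ell$ on $\hC$, and $\hR$ is idempotent complete. The objects of $\hC$, respectively $\hR$, are the colimits in $\Ind(\cU)$ of the Cauchy sequences in $\cU$, respectively $\cU\cap\cR$.

\item We have $\eta(\cL)\subseteq\hL$ and $\eta^{-1}(\hR)=\cR$. The functor $\eta$ is left Kan extended from the Yoneda embedding of $\cU$, and $\hom(u,X)\simeq\hom(\eta u,\eta X)$ for $u\in\cU$ and $X\in\cC$.

\item Let $\cD$ be a stable category with a complete metric, let $a\in\Z$, and let $\cS\subseteq\cD$ be closed under retracts. Then restriction along $\eta$ is an equivalence
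\[
\{g\in\Fun_a(\hC,\cD)\mid g(\hL)\subseteq\cS\}\xrightarrow{\ \simeq\ }\{f\in\Fun_a(\cC,\cD)\mid f(\cL)\subseteq\cS\},
\]
with inverse given by left Kan extension.

\item If $\cC$ is precomplete, then $\eta$ is the Verdier projection $\cC\to\cC/\cR_\infty$. The functor $\eta$ is an equivalence if and only if $\cC$ is complete, and then it identifies $(\cL,\cR)$ with $(\hL,\hR)$.
\end{enumerate}
\end{theorem}

Let $\sigma=\Sigma$, and let $\cD$ carry a left complete weak weight structure. Taking $\cS$ to be $\cD_{w\leq b}$, $\cD_{w<\infty}$ or $\cD$ in (3) gives the universal property for functors of amplitude $[a,b]$, $[a,\infty)$ or $[a,\infty]$. Hence completion is left adjoint to the inclusion of the left complete structures, whether the morphisms are the weight exact functors, those preserving connectives, or those of bounded below amplitude. In particular, Theorem \ref{thm:A}(1) follows. The case $\sigma=\Omega$ gives the corresponding statements for right $t$-completion.

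\begin{remark}
In \cite{NP}, the category $\Ind(\cU)$ carries the weight structure or $t$-structure $({}^\perp\cQ_1,\cQ_0)$, where $\cQ_n=\cL_{n-1}^\perp$. The inclusion $\hC\subseteq\Ind(\cU)$ respects the structures, since $\hR\subseteq\cQ_0$ and $\hL\subseteq{}^\perp\cQ_1$. Moreover, $\cQ_0$ is a complete metric for which $\cU$ is discrete. By Lemma \ref{lem:closure}, the closure of $\cU$ for this metric is again $\hC$, provided that $\cQ_0$ and $\cR$ define the same Cauchy sequences in $\cU$. This holds in the saturated case $\cU\cap\cQ_0=\cU\cap\cR$. It also holds if $\ell<\infty$, because an object of $\cU\cap\cQ_\ell$ is a retract of the third term of its decomposition and so lies in $\cR$.

In the remaining case, the first description of the completion in \cite[Theorem 4.9(1)]{NP} has to be read with $\cI_n$ in place of $\cQ_n$. For example, finite spectra with the usual $\cL$ and with $\cR=0$ form a complete $\Sigma$-structure of infinite defect, whereas their closure for $\cQ_0=\Sp_{\geq0}$ contains $\bigoplus_{n\geq0}\Sigma^n\mathbb S$.
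\end{remark}

\subsection{The proof of Theorem \ref{thm:completion}}

\begin{proof}
(1) We know that $\hR$ is a complete metric. The descriptions of $\hC$ and $\hR$ follow from Lemmas \ref{lem:limits} and \ref{lem:closure}. By Lemma \ref{lem:closure}(4), $\hR$ is closed under retracts in $\Ind(\cU)$, and hence idempotent complete.

Clearly $\hL$ is closed under $\sigma^{-1}$ and retracts. Let $X\to Y\to Z$ be a cofiber sequence in $\hC$ with $X\oplus X'$ and $Z\oplus Z'$ in $\cL$. Then $Y\oplus X'\oplus Z'$ is an extension of these two objects, so it lies in $\cU$ and hence in $\cL$. Thus $\hL$ is closed under extensions. Proposition \ref{prop:ind}(2) gives $[\hL_0,\hR_1]=0$. To decompose $X\in\hC$, choose $u\to X$ with $u\in\cU$ and $X/u\in\hR$, and then $u'\to u$ with $u'\in\cL_{\ell-1}$ and $u/u'\in\cU\cap\cR$. The cofiber $X/u'$ is an extension of $u/u'$ and $X/u$, so it lies in $\hR$.

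(2) This is Proposition \ref{prop:ind}(3), Proposition \ref{prop:extension} with $\cD=\hC$, and \eqref{eq:yoneda}.

(3) In both $\cC$ and $\hC$, the subcategory $\cU$ is discrete, has everything as its closure, and inherits the metric $\cU\cap\cR$. By Proposition \ref{prop:extension}, in
\[
\Fun_a(\hC,\cD)\xrightarrow{\ \eta^*\ }\Fun_a(\cC,\cD)\longrightarrow\Fun_a(\cU,\cD)
\]
the second functor and the composite are equivalences, with inverses given by left Kan extension. As Kan extensions compose, the same is true of $\eta^*$. Finally, $g(\hL)\subseteq\cS$ is equivalent to $g\eta(\cL)\subseteq\cS$, since $\cS$ is closed under retracts.

(4) This is Proposition \ref{prop:recognition}, together with (2) and the closure of $\cL$ under retracts.
\end{proof}

\section{Complete weight structures and their hearts}\label{sec:heart}

We now prove the remaining parts of Theorem \ref{thm:A}. Let $\cC$ carry a weight structure, that is, a $\Sigma$-structure of defect $0$, with heart $\cA$. Recall that weight structures are \emph{saturated}: $\cC_{w\leq0}={}^\perp\cC_{\geq1}$ and $\cC_{\geq0}=\cC_{w\leq-1}^\perp$. Indeed, an object of either orthogonal is a retract of the appropriate term of a weight decomposition. We begin with the usual cell filtration.

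\begin{lemma}\label{lem:cells}
Every $X\in\cC_{\geq0}$ admits a cone $0=X_{-1}\to X_0\to X_1\to\cdots\to X$ with $X_n/X_{n-1}\in\Sigma^n\cA$ and $X/X_n\in\cC_{\geq n+1}$. If also $X\in\cC_{w\leq q}$ with $q\geq0$, then $X$ is a finite iterated extension of objects of $\cA,\Sigma\cA,\dots,\Sigma^q\cA$.
\end{lemma}
\begin{proof}
Given $X_{n-1}\to X$ with cofiber $Z\in\cC_{\geq n}$, choose a cofiber sequence $Z'\to Z\to Z''$ with $Z'\in\cC_{w\leq n}$ and $Z''\in\cC_{\geq n+1}$. Put $X_n=\fib(X\to Z'')$. Then $X_n/X_{n-1}\simeq Z'$ is an extension of $\Omega Z''$ and $Z$, so it lies in $\Sigma^n\cA$. If $X\in\cC_{w\leq q}$, then $X/X_{q-1}$ is an extension of $X$ and $\Sigma X_{q-1}$, so it lies in $\Sigma^q\cA$.
\end{proof}

We use two standard results. The first is the stable Dold--Kan correspondence \cite[Theorem 1.2.4.1, Remarks 1.2.4.2 and 1.2.4.3]{HA}. It says that sending a simplicial object $Y_\bullet$ to its partial realizations $|Y|_n=\colim_{\Delta^\op_{\leq n}}Y$ is an equivalence $\Fun(\Delta^\op,\cC)\simeq\Fun(\N,\cC)$. This equivalence commutes with exact functors, corresponding diagrams have the same colimit, and, with $|Y|_{-1}=0$,
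\begin{equation}\label{eq:dk}
Y_n\simeq\bigoplus_{[n]\twoheadrightarrow[k]}\Sigma^{-k}\bigl(|Y|_k/|Y|_{k-1}\bigr).
\end{equation}
The second is that $\cP^{\Delta^\op}(\cA)$ is the smallest subcategory of $\Fun(\cA^\op,\An)$ that contains the representables and is closed under geometric realizations \cite[Remark 5.3.5.9]{HTT}.

\begin{theorem}\label{thm:heart}~
\begin{enumerate}
\item The functor $\cC_{w<\infty}\to(\cC^\uparrow)_{w<\infty}$ is fully faithful with dense image, and $\cA\to(\cC^\uparrow)^{w\heartsuit}$ is an idempotent completion.
\item If $\cC$ is left complete, then $\cC_{\geq0}$ is idempotent complete and $\cC_{\geq0}\simeq\cP^{\Delta^\op}(\cA)$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) The first claim holds by construction. The heart of $\cC^\uparrow$ is idempotent complete, being closed under retracts in $\hR$. An object $X$ of this heart is a retract of some $u\in\cC_{w\leq0}$. Choose $u'\to u$ with $u'\in\cC_{w\leq-1}$ and $u/u'\in\cC_{\geq0}$. Then $u/u'\in\cA$. The retraction $u\to X$ factors through $u/u'$, because $[u',X]=0$. So $X$ is a retract of an object of $\cA$.

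(2) Idempotent completeness follows from Theorem \ref{thm:completion}(1) and (4). If $Y_\bullet$ is a simplicial object of $\cC_{\geq0}$, then \eqref{eq:dk} shows that $|Y|_\bullet$ is a Cauchy sequence in $\cC_{\geq0}$. So $|Y|$ exists and is connective. For $a\in\cA$, the exact functor $\hom(a,-)\colon\cC\to\Sp$ preserves connective objects, so it preserves this realization by Lemma \ref{lem:limits}. The functor $\Omega^\infty\colon\Sp_{\geq0}\to\An$ also preserves realizations \cite[Proposition 1.4.3.9]{HA}, and hence so does the restricted Yoneda functor $h\colon\cC_{\geq0}\to\Fun(\cA^\op,\An)$.

By Lemmas \ref{lem:cells} and \ref{lem:limits} and formula \eqref{eq:dk}, every $X\in\cC_{\geq0}$ is the realization of a simplicial object $a_\bullet$ of $\cA$. For $X'\in\cC_{\geq0}$ we get
\[
\map(X,X')\simeq\lim_\Delta\map(a_\bullet,X')\simeq\lim_\Delta\map(ha_\bullet,hX')\simeq\map(hX,hX').
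\]
Thus $h$ is fully faithful. Its image contains the representables, is closed under realizations, and consists of realizations of representables. It is therefore $\cP^{\Delta^\op}(\cA)$.
\end{proof}

\section{Reconstruction from the heart}\label{sec:reconstruction}

In this section we obtain Theorem \ref{thm:B} by applying Theorem \ref{thm:completion}(4) once for each value of $\sigma$.

For an additive category $\cA$, regard the representable presheaves as product preserving presheaves of connective spectra. The \emph{stable envelope} $\Stab(\cA)$ is the stable subcategory of $\Fun^\times(\cA^\op,\Sp)$ that they generate. It has a bounded weight structure whose heart contains $\cA$ \cite[Theorem 4.3.2]{Bon}, \cite[Section 3]{Sos}.

\begin{definition}[{\cite[Definition 9.6]{NP}}]
Put $\cB=\Stab(\cA)^\uparrow$. Each object of $\cB$ is an extension of an object of $\Stab(\cA)$ and a connective object, so $\cB=\cB_{>-\infty}$. Hence $(\cB_{\geq0},\cB_{\geq1}^\perp)$ is an $\Omega$-structure of infinite defect on $\cB$, with decompositions $X\to X\to0$. We define $\K(\cA)$ to be its completion.
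\end{definition}

The bounded case of the reconstruction theorem is due to Sosnilo \cite{Sos}. We include the short proof.

\begin{lemma}\label{lem:bounded}
If $\cV$ has a bounded weight structure with heart $\cA$, then there is an equivalence $\cV\simeq\Stab(\cA)$ identifying the weight structures.
\end{lemma}
\begin{proof}
Consider the exact functor $h\colon\cV\to\Fun^\times(\cA^\op,\Sp)$, $X\mapsto\hom(-,X)|_\cA$. For $a\in\cA$, the presheaf $ha$ takes connective values and so is represented by $a$. Hence $\hom(a,X)\simeq\hom(ha,hX)$ for all $X$. By Lemma \ref{lem:cells} and shifting, $\cV_{\geq0}$ and $\cV_{w\leq0}$ are generated under extensions by the $\Sigma^n\cA$ with $n\geq0$ and $n\leq0$, respectively. So $h$ is fully faithful, has image $\Stab(\cA)$, and is weight exact. Its inverse is weight exact by saturation.
\end{proof}

\begin{theorem}\label{thm:reconstruction}
Let $\cC$ be stable and let $\cC_{\geq0}\subseteq\cC$ be closed under finite colimits and extensions. Put $\cC_{w\leq0}={}^\perp\cC_{\geq1}$, $\cC_{t\leq0}=\cC_{\geq1}^\perp$ and $\cA=\cC_{\geq0}\cap\cC_{w\leq0}$. There is an equivalence $\cC\simeq\K(\cA)$ restricting to $\cC_{\geq0}\simeq\K(\cA)_{\geq0}$ if and only if
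\begin{enumerate}
\item $(\cC_{\geq0},\cC_{t\leq0})$ is a right complete weak $t$-structure on $\cC$, and
\item $(\cC_{>-\infty}\cap\cC_{w\leq0},\cC_{\geq0})$ is a left complete weight structure on $\cC_{>-\infty}$.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1) and (2). By Theorem \ref{thm:completion}(4) with $\sigma=\Sigma$, the category $\cC_{>-\infty}$ is the completion of its subcategory of weight bounded objects. That subcategory is $\Stab(\cA)$ by Lemma \ref{lem:bounded}. So we get an equivalence $\cC_{>-\infty}\simeq\cB=\Stab(\cA)^\uparrow$ that identifies the connective objects. It then also identifies $\cC_{>-\infty}\cap\cC_{t\leq0}$ with $\cB_{\geq1}^\perp$. By Theorem \ref{thm:completion}(4) with $\sigma=\Omega$, the category $\cC$ is the completion of this $\Omega$-structure, which is $\K(\cA)$.

Conversely, conditions (1) and (2) depend only on the pair $(\cC,\cC_{\geq0})$, so it suffices to check them for $\K(\cA)$. Let $(\hL,\hR)$ be the complete $\Omega$-structure of $\K(\cA)$. The category $\cB_{\geq0}$ is idempotent complete by Theorem \ref{thm:completion}(1), so $\K(\cA)_{\geq0}=\hL=\cB_{\geq0}$. Thus $\K(\cA)_{>-\infty}=\cB$, and (2) follows because the weight structure on $\cB$ is saturated.

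For (1) we must show that $\hR$ is the right orthogonal of $\cB_{\geq1}$ in $\K(\cA)$. It is contained in this orthogonal by Theorem \ref{thm:completion}(1). If $[\cB_{\geq1},X]=0$, choose $u\to X$ with $u\in\cB$ and $X/u\in\hR$. Then $u$ is an extension of $\Omega(X/u)\in\hR$ and $X$, so $[\cB_{\geq1},u]=0$. This means that $u$ is $t$-coconnective in $\cB$. Hence $u\in\hR$, and so $X\in\hR$.
\end{proof}

\end{document}
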